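\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newdefinition{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newproof{proof}{Proof}

\newcommand{\fix}{\mathrm{fix}}
\newcommand{\crad}{\mathrm{cr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AGamL}{\mathrm{A\Gamma L}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\PSigL}{\mathrm{P\Sigma L}}

\begin{document}

\title{Multiply transitive groups with largest covering radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-transitive group of degree $n$ has covering radius at most $n-t$ in the Hamming metric, and Cameron and Wanless gave a partial determination of the groups for which equality holds. In this paper, we complete the determination for all $t \ge 3$, and for $t=2$ in every degree other than $2^f$ with $f$ divisible by two distinct primes. We first reduce the problem to the study of cosets whose elements all fix an even number of points, and we show that there is no such coset if the $2$-modular permutation module has a large composition factor. We then rule out the unitary groups, the Ree groups, and all affine groups which are not one-dimensional. We finally obtain a list consisting of the alternating groups and three families of groups acting on a line. In the excepted degrees, only certain subgroups of $\AGamL(1,2^f)$ remain undecided.
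\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Let $\Omega$ be a set of $n$ points and let $S_n$ be its symmetric group, acting on the right. We write $\fix(\pi)$ for the number of fixed points of $\pi \in S_n$, so that the Hamming distance is $d(\pi,\tau) = n - \fix(\pi^{-1}\tau)$. The {\em covering radius} and the {\em remoteness} of a nonempty set $C \subseteq S_n$ are
$$
    \crad(C) = \max_{\pi \in S_n} \min_{c \in C} d(\pi,c), \qquad r(C) = \min_{\pi \in S_n} \max_{c \in C} d(\pi,c).
$$
For a group $G$, both are governed by the fixed points in the cosets of $G$. In particular,
$$
    \crad(G) = n - \min_{\pi \in S_n} \max_{h \in \pi G} \fix(h).
$$

If $G$ is $t$-transitive, then every coset contains an element with $t$ fixed points, and so
\begin{equation} \label{eq:bound}
    \crad(G) \le n-t.
\end{equation}
This bound is due to Cameron and Wanless \cite{CW05}, who studied the groups attaining it. For $t=1$ the question includes the Hall--Paige problem on complete mappings. For $t \ge 2$, they obtained a partial determination. The covering radius of $\PGL(2,q)$ was later found for all $q$ by Xia \cite{Xia17}, and Bamberg, Praeger and Xia \cite{BPX} gave bounds for the unitary, Suzuki and Ree groups. As far as we know, it has remained open whether (\ref{eq:bound}) is attained by the unitary groups in odd characteristic, by the Ree groups, or by the two-dimensional special affine groups in characteristic $2$.

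Our starting point is an idea of Cameron and Gadouleau \cite{CG12}. They observed that a transitive group has remoteness $n-1$ exactly when it has covering radius $n-1$: averaging over a coset forces an optimal centre to be equidistant from all group elements. They then recognised such centres by their effect on the orbitals. Their analysis stops at $2$-transitive groups, which all have remoteness $n$. However, the same averaging shows that a centre witnessing $\crad(G) = n-2$ lies at only two distances from the elements of $G$. This gives a system of linear equations on its permutation matrix, which we study modulo $2$ and over the integers.

The outcome is Theorem~\ref{th:main}, which lists the groups attaining (\ref{eq:bound}) for $2 \le t \le n-2$. The list is complete except for $2$-transitive subgroups of $\AGamL(1,2^f)$ with $f$ not a prime power, where we only have partial results. Theorem~\ref{th:main} relies on the classification of the finite $2$-transitive groups.

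\section{Results for all permutation groups} \label{sec:general}

\begin{definition}
A $t$-transitive group $G$ of degree $n \ge t+2$ is {\em $t$-extremal} if $\crad(G) = n-t$. Equivalently, there is a permutation $\pi$, called a {\em witness}, such that no element of $\pi G$ fixes more than $t$ points.
\end{definition}

We begin with some elementary restrictions. Conditions of this kind go back to \cite{CW05}, and we claim no novelty for the first two propositions. Part (i) below is the orbital criterion of \cite{CG12}, stated for longer tuples.

\begin{proposition} \label{prop:orbits}
Let $G$ be $t$-transitive of degree $n \ge t+2$, where $t \ge 2$.
\begin{itemize}
\item[(i)] A permutation $\pi$ is a witness if and only if $O \cap O\pi = \emptyset$ for every orbit $O$ of $G$ on $(t+1)$-tuples of distinct points.
\item[(ii)] If $G$ is $t$-extremal, then every orbit of the stabiliser of $t$ points on the remaining points has size at most $(n-t)/2$. In particular, $G$ is not $(t+1)$-transitive.
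\item[(iii)] If $G$ is $t$-extremal, then so is every $t$-transitive subgroup of $G$, and the stabiliser of a point is $(t-1)$-extremal on the remaining points.
\end{itemize}
\end{proposition}

\begin{proof}
Some element of $\pi G$ fixes a tuple $a$ if and only if $a$ and $a\pi$ lie in the same orbit of $G$, which gives (i). An orbit disjoint from its image contains at most half of all tuples, which gives (ii). For (iii), a witness for $G$ is a witness for any $t$-transitive subgroup. Also, we may replace $\pi$ by an element of $\pi G$ fixing a point $x$, and then each element of $\pi G_x$ fixes at most $t-1$ other points.
\end{proof}

\begin{proposition} \label{prop:zero_two}
If $\pi$ is a witness for a $2$-extremal group $G$, then every element of $\pi G$ fixes either $0$ or $2$ points.
\end{proposition}

\begin{proof}
Since $G$ is transitive on points and on ordered pairs of distinct points, both $\fix(h)$ and $\fix(h)(\fix(h)-1)$ have average $1$ over $h \in \pi G$. Hence $\fix(h)(2-\fix(h))$ has average $0$. This quantity is never negative, so it vanishes identically.
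\end{proof}

\begin{definition}
A coset $\pi G$ has {\em even type} if each of its elements fixes an even number of points.
\end{definition}

Thus a $2$-extremal group has a coset of even type. We now give three tools for showing that such cosets do not exist. Counting over subgroups and counting modulo a prime were used in a similar way by O'Nan \cite{ONa85} and by M\"uller and Nagy \cite{MN11} to exclude sharply transitive sets.

\begin{proposition} \label{prop:subgroup}
Suppose that $\pi G$ has even type, and let $K \le G$ and $h \in G$. Then
$$
    \sum_O \frac{|K|}{|O|}\, |O\pi \cap Oh|
$$
is even, where $O$ runs over the orbits of $K$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $x \in O$. The number of $k \in K$ for which $\pi h^{-1}k$ fixes $x$ is $|K|/|O|$ if $x\pi h^{-1} \in O$, and is $0$ otherwise. The displayed sum is therefore $\sum_{k \in K} \fix(\pi h^{-1}k)$.
\end{proof}

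\begin{corollary} \label{cor:odd}
A $2$-extremal group has no transitive subgroup of odd order. If its degree is odd, then the stabiliser of two points has even order.
\end{corollary}

\begin{proof}
If $K$ is transitive, the sum in Proposition~\ref{prop:subgroup} is $|K|$. If $K = G_x$ and $xh \ne x\pi$, it is $(n-2)|G_{xy}|$, where $y \ne x$.
\end{proof}

The next result allows us to pass to a larger group. We denote the permutation matrix of $g$ by $P_g$, and the all-ones matrix by $J$.

\begin{proposition} \label{prop:extension}
Let $H$ be $2$-transitive of even degree and let $G$ be a normal subgroup of $H$. Suppose that every coset of $G$ in $H$ contains a conjugacy class of $H$ of odd size. If $\pi G$ has even type, then so does $\pi H$.
\end{proposition}

\begin{proof}
Let $h \in H$, and let $\mathcal{C} \subseteq h^{-1}G$ be a conjugacy class of odd size. The matrix $\sum_{c \in \mathcal{C}} P_c$ commutes with the $2$-transitive group $H$, so it equals $aI + bJ$ for some integers $a$ and $b$. Its row sums are $a + bn = |\mathcal{C}|$, and hence $a$ is odd. Now
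$$
    \sum_{c \in \mathcal{C}} \fix(\pi h c) = \mathrm{tr}\big(P_{\pi h}(aI+bJ)\big) = a\, \fix(\pi h) + bn.
$$
Every term on the left is even, because $hc \in G$. Therefore $\fix(\pi h)$ is even.
\end{proof}

Let $F$ be an algebraically closed field of characteristic $2$, and let $M = F^\Omega$ be the permutation module of $G$, whose elements we write as row vectors.

\begin{theorem} \label{th:modular}
Let $D$ be a self-dual composition factor of $M$ with multiplicity one. Suppose that every submodule of $M$ having $D$ as a composition factor has dimension greater than $n/2$. Then no coset of $G$ has even type.
\end{theorem}

\begin{proof}
Let $e$ be a primitive idempotent of $FG$ with $De \ne 0$. Recall that for any finite-dimensional $FG$-module $X$, the dimension of $Xe$ is the multiplicity of $D$ in $X$. The matrix $E$ of $e$ on $M$ therefore has rank one, say $E = u^\top v$. Let $U$ and $U'$ be the submodules generated by $v$ and $u$, respectively.

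Since $vE = v$, we have $Ue \ne 0$, and so $D$ is a composition factor of $U$. The transpose $E^\top = v^\top u$ is the matrix of the image of $e$ under the anti-automorphism $g \mapsto g^{-1}$ of $FG$. This image is a primitive idempotent belonging to $D^* \cong D$, so $D$ is also a composition factor of $U'$. Thus $\dim U + \dim U' > n$.

Suppose that $\pi G$ has even type. Then $\mathrm{tr}(P_\pi X) = 0$ for every $X$ in the $F$-span of the matrices $P_g$, $g \in G$. For all $g,h \in G$, we obtain
$$
    0 = \mathrm{tr}\big(P_\pi P_g^\top E P_h\big) = (vP_h)\, P_\pi\, (uP_g)^\top.
$$
Hence $UP_\pi$ is orthogonal to $U'$ for the standard bilinear form. As $P_\pi$ is invertible, this gives $\dim U + \dim U' \le n$, a contradiction.
\end{proof}

\begin{corollary} \label{cor:large}
If $M$ has a composition factor of dimension greater than $n/2$, then no coset of $G$ has even type.
\end{corollary}

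\begin{proof}
There is room for only one such factor. It thus has multiplicity one, and it is self-dual because $M$ is.
\end{proof}

\section{Covering radius of the main families} \label{sec:families}

\subsection{Unitary groups}

The groups $\PSU(3,q)$ and $\PGU(3,q)$ act $2$-transitively on the $n = q^3+1$ points of the Hermitian unital. Its blocks have size $q+1$, any two points lie in a unique block, and each point lies in $q^2$ blocks. There are $q^2(q^2-q+1)$ blocks, and they are permuted transitively.

\begin{theorem} \label{th:unitary}
If $q$ is odd, then no coset of $\PSU(3,q)$ has even type. Hence $\crad(\PSU(3,q)) \le n-3$.
\end{theorem}

\begin{proof}
We use the Hermitian form $x_1x_3^q + x_2^{q+1} + x_3x_1^q$, and we let $B$ be the block on the line $x_2 = 0$. Write $G = \PSU(3,q)$ and $H = \PGU(3,q)$, and suppose that $\pi G$ has even type.

Every coset of $G$ in $H$ contains the image of a matrix $\mathrm{diag}(1,\lambda,1)$ with $\lambda^{q+1} = 1$, and since $H/G$ is abelian it contains the whole conjugacy class of that element. The element is centralised by the stabiliser of $B$, whose index $q^2(q^2-q+1)$ is odd. By Proposition~\ref{prop:extension}, $\pi H$ has even type.

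The points of the unital are $\infty = \langle (1,0,0) \rangle$ and the points $\langle (b,a,1) \rangle$ with $b + b^q + a^{q+1} = 0$. The maps
$$
    (a,b) \mapsto (\lambda a, \lambda^{q+1} b + c), \qquad \lambda \in \mathbb{F}_{q^2}^*, \quad c + c^q = 0,
$$
form a subgroup $K$ of $H$ of order $q(q^2-1)$. It fixes $\infty$ and is transitive on the other $q$ points of $B$. A point with $a \ne 0$ has trivial stabiliser, so $K$ is regular on the $q^3-q$ points outside $B$. Thus $\Omega \setminus B$ is the only orbit $O$ for which $|K|/|O|$ is odd. By Proposition~\ref{prop:subgroup}, the number
$$
    |(\Omega \setminus B)\pi \cap (\Omega \setminus B)h| = n - 2(q+1) + |B\pi \cap Bh|
$$
is even for all $h \in H$. In other words, $B\pi$ meets every block in an even number of points.

On the other hand, let $x \in B\pi$. The other $q$ points of $B\pi$ lie on at most $q$ of the $q^2$ blocks through $x$. Some block therefore meets $B\pi$ in $x$ alone, which is a contradiction. The last statement follows from Proposition~\ref{prop:zero_two}.
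\end{proof}

\subsection{Ree groups}

Let $q = 3m^2$, where $m$ is a power of $3$, possibly $m=1$. The Ree group $R(q)$ is $2$-transitive of degree $n = q^3+1$. For $q \ge 27$, its permutation character is the sum of the trivial character and the Steinberg character. We use the $2$-modular decomposition of the latter, given by Landrock and Michler \cite{LM80}: it is
\begin{equation} \label{eq:steinberg}
    \varphi_1 + 2\varphi_2 + \varphi_3 + \varphi_4 + \varphi_5,
\end{equation}
where the $\varphi_i$ are irreducible Brauer characters with
$$
    \varphi_1(1) = 1, \qquad \varphi_2(1) = q^2-q, \qquad \varphi_4(1) = \varphi_5(1) = \tfrac{1}{2}m(q-1)(q-3m+1).
$$

\begin{theorem} \label{th:ree}
No coset of $R(q)$ has even type. Hence $\crad(R(q)) \le n-3$.
\end{theorem}

\begin{proof}
If $q \ge 27$, then $m \le q/9$, and (\ref{eq:steinberg}) gives
$$
    \varphi_3(1) > q^3 - 2q^2 - \frac{q^3}{9} \ge \frac{22}{27}q^3 > \frac{n}{2}.
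$$
Corollary~\ref{cor:large} then applies.

We now treat $G = R(3) \cong \PGamL(2,8)$, of degree $28$. Its normal subgroup $L = \SL(2,8)$ is transitive, with point stabiliser dihedral of order $18$. Let $V_0,V_1,V_2$ be the Frobenius twists of the natural $FL$-module, and let $V_{ij} = V_i \otimes V_j$ for $i<j$. These six modules are irreducible and self-dual, and $G/L$ permutes each of the two triples cyclically. The Brauer characters take the following values.
\[\begin{array}{|l|r|r|r|r|}
\hline
\hbox{Order of element} & 1 & 3 & 7 & 9 \\\hline
M & 28 & 1 & 0 & 1 \\
V_0 \oplus V_1 \oplus V_2 & 6 & -3 & -1 & 0 \\
V_{01} \oplus V_{02} \oplus V_{12} & 12 & 3 & -2 & -3 \\\hline
\end{array}\]
It follows that, as an $FL$-module, $M$ has four trivial composition factors, each $V_i$ twice, and each $V_{ij}$ once. By Clifford's theorem, $M$ has a unique $FG$-composition factor $D$ whose restriction to $L$ involves some $V_{ij}$. It has dimension $12$ and multiplicity one, and it is self-dual.

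Let $U$ be an $FG$-submodule of $M$ having $D$ as a composition factor. We claim that some $V_i$ is an $FL$-composition factor of $U$. Suppose not. There are no non-split extensions between $V_{ij}$ and the trivial module \cite{Alp79}, so $U$ is the direct sum of an $FL$-module with only trivial factors and a nonzero $FL$-module whose factors are among the $V_{ij}$. In particular, some $V_{ij}$ embeds in $M$. By Frobenius reciprocity, an element of order $9$ then has eigenvalue $1$ on $V_{ij}$. But its eigenvalues are $\zeta^{\pm 2^i \pm 2^j}$ for a primitive ninth root of unity $\zeta$, and none of these is $1$. This proves the claim.

Since $U$ is $G$-invariant, all three $V_i$ occur in it. Thus $\dim U \ge 18 > 28/2$, and Theorem~\ref{th:modular} applies.
\end{proof}

\subsection{Affine groups}

Let $V$ be a vector space of order $n = 2^f$ and let $G = V \rtimes G_0$, where $G_0$ is a linear group which is transitive on the set $V^\#$ of nonzero vectors. Here we use the full strength of Proposition~\ref{prop:zero_two}, rather than parity alone. The argument is a form of Delsarte's design-orthogonality \cite{Del73}. We write $\mathbf{1}$ for the all-ones vector.

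\begin{proposition} \label{prop:affine}
Let $W$ be a nontrivial, absolutely irreducible submodule of the real permutation module of $G_0$ on $V^\#$, occurring with multiplicity one. Let $z \in \langle \mathbf{1} \rangle \oplus W$ have integer entries, and let $s$ be their sum. If $G$ is $2$-extremal, then $n-1$ divides $s^2$.
\end{proposition}

\begin{proof}
Let $\pi$ be a witness. Define a matrix $\Delta$, indexed by $V^\#$, by
$$
    \Delta(u,v) = |\{x \in V : (x+u)\pi - x\pi = v\}|.
$$
All its row and column sums are equal to $n$. For $g \in G_0$ and $c \in V$, let $m_c$ be the number of $x$ with $x\pi = xg + c$. Then $m_c \in \{0,2\}$ by Proposition~\ref{prop:zero_two}, and so
$$
    \sum_{u \in V^\#} \Delta(u,ug) = \sum_{c \in V} m_c(m_c-1) = \sum_{c \in V} m_c = n.
$$
Consequently, if $X = \sum_g a_g P_g$ is a real linear combination of the permutation matrices of $G_0$ on $V^\#$, then
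\begin{equation} \label{eq:linear}
    \sum_{u,v} \Delta(u,v)X(u,v) = n \sum_g a_g.
\end{equation}

Write $z = \frac{s}{n-1}\mathbf{1} + w$ with $w \in W$. By Wedderburn's theorem and the hypotheses on $W$, every endomorphism of $W$, extended by zero on $W^\perp$, is such a linear combination. This applies to $X = w^\top w$. Its coefficients $a_g$ sum to zero because $\mathbf{1}X = 0$, so (\ref{eq:linear}) gives $w \Delta w^\top = 0$. Also $w \Delta \mathbf{1}^\top = \mathbf{1} \Delta w^\top = 0$, since $\Delta$ has constant row and column sums. Therefore
$$
    z \Delta z^\top = \left(\frac{s}{n-1}\right)^2 n(n-1) = \frac{ns^2}{n-1}.
$$
The left-hand side is an integer, and the result follows.
\end{proof}

\begin{theorem} \label{th:affine}
Let $q$ be even, and let $G_0$ be $\SL(2,q)$, $\Sp(2a,q)$ or $G_2(q)'$, acting on its natural module of dimension $2$, $2a$ or $6$. Then $\crad(G) \le n-3$.
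\end{theorem}

\begin{proof}
First, let $G_0 = \SL(2,q)$. Let $W$ consist of the functions on $V^\#$ which have sum zero and are constant on the nonzero vectors of each $1$-space. It is absolutely irreducible, since $G_0$ is $2$-transitive on the $1$-spaces. The stabiliser of a nonzero vector has two orbits on the $1$-spaces, so its fixed space in $W$ has dimension one. By Frobenius reciprocity, $W$ has multiplicity one. Let $z$ be the indicator of the nonzero vectors of a $1$-space. Then $s = q-1$, and $q^2-1$ does not divide $s^2$. Hence $G$ is not $2$-extremal.

Second, $\Sp(2a,q)$ contains $\SL(2,q^a)$, so this case follows from Proposition~\ref{prop:orbits}(iii).

Third, let $G_0 = G_2(q)'$. The points of $\PG(5,q)$ are the points of the split Cayley hexagon \cite{VM98}, and $G_2(q)$ is distance-transitive on its collinearity graph. The adjacency matrix $A$ of this graph has eigenvalues
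$$
    q(q+1), \qquad 2q-1, \qquad -1, \qquad -q-1
$$
\cite[Section 6.5]{BCN89}, and the four eigenspaces are absolutely irreducible $G_2(q)$-modules. Let $W$ be the eigenspace for $-1$, viewed as a space of functions on $V^\#$.

We check that $W$ satisfies the hypotheses of Proposition~\ref{prop:affine}. If $q \ge 4$, then $G_0 = G_2(q)$. Any two points lie in an apartment, so their stabiliser contains a split maximal torus, and this torus is transitive on the nonzero vectors of either point. The stabiliser of a nonzero vector $v$ thus has the same four orbits on points as the stabiliser of $\langle v \rangle$. Its fixed space in each eigenspace then has dimension one, so $W$ has multiplicity one. If $q=2$, then points and nonzero vectors coincide, and the eigenspaces have dimensions $1$, $21$, $27$ and $14$. Since $\dim W = 27$ is odd, $W$ remains absolutely irreducible for the subgroup $G_0$ of index $2$, and the other eigenspaces are too small to contain a copy of it.

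Finally, let $z$ be a row of $(A - (2q-1)I)(A + (q+1)I)$, viewed as a function on $V^\#$. It is an integer vector in $\langle \mathbf{1} \rangle \oplus W$, with
$$
    s = (q-1)(q^2-q+1)(q+1)^2 = (q-1)(q+1)(q^3+1).
$$
The divisor $q^2+q+1$ of $n-1$ is coprime to $(q+1)(q^3+1)$ and is larger than $(q-1)^2$. Hence it does not divide $s^2$, and $G$ is not $2$-extremal.
\end{proof}

\subsection{Groups acting on a line}

We now turn to the families which do contain extremal groups. The basic examples are $\PSL(2,q)$ for $q$ odd, and $\AGL(1,q)$ and $\PGL(2,q)$ for $q$ even; see \cite{CW05}. Our concern is which field automorphisms may be adjoined to them.

\begin{proposition} \label{prop:psl}
Let $q$ be odd and $\PSL(2,q) \le G \le \PGamL(2,q)$. Then $G$ is $2$-extremal if and only if $G \le \PSigL(2,q)$.
\end{proposition}

\begin{proof}
The group $\PSL(2,q)$ has two orbits on triples of distinct points. They are preserved by $\PSigL(2,q)$ and interchanged by every other element of $\PGamL(2,q)$. If $G \le \PSigL(2,q)$, then any such element is a witness by Proposition~\ref{prop:orbits}(i). Otherwise $G$ is $3$-transitive.
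\end{proof}

For the rest of this section, let $q = 2^f$ with $f \ge 2$, and let $\sigma$ be the map $x \mapsto x^2$. If $G$ is a subgroup of $\AGamL(1,q)$ or $\PGamL(2,q)$, then the field automorphisms associated with its elements form a group $\langle \sigma^k \rangle$ for a unique divisor $k$ of $f$. We call $k$ the {\em field index} of $G$.

\begin{theorem} \label{th:pgl}
Let $\PGL(2,q) \le G \le \PGamL(2,q)$, with field index $k$. Then $G$ is $3$-extremal if and only if every prime dividing $f$ divides $k$.
\end{theorem}

\begin{proof}
Suppose that every prime dividing $f$ divides $k$. Each element of $\sigma G$ then has associated automorphism $\sigma^i$ with $i$ coprime to $f$. If it fixes three points, then it is conjugate in $\PGamL(2,q)$ to $\sigma^i$, which fixes only $0$, $1$ and $\infty$. Hence $\sigma$ is a witness.

Conversely, let $\pi$ be a witness. If $q=4$, then $G \ne S_5$ and so $k=2$; we now assume $q \ge 8$. Identify $\PG(1,q) \times \PG(1,q)$ with a hyperbolic quadric $\mathcal{Q}$ in $\PG(3,q)$, by means of $(x,y) \mapsto (1,x,y,xy)$. A plane section of $\mathcal{Q}$ is either the graph of an element of $\PGL(2,q)$ or a pair of generators. The graph $\Gamma$ of $\pi$ meets every generator once, so it is a set of $q+1$ points with no four coplanar. By the theorem of Casse and Glynn \cite{CG82}, such a set is projectively equivalent to
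$$
    \Gamma_i = \{(1,x,x^{2^i},x^{2^i+1}) : x \in \mathbb{F}_q\} \cup \{(0,0,0,1)\}
$$
for some $i$ coprime to $f$. Note that $\Gamma_i$ is the graph of $\sigma^i$.

We recall why $\Gamma$ determines $\mathcal{Q}$. Say that a line through $p \in \Gamma$ is {\em special} if no plane through it contains two further points of $\Gamma$. The two generators through $p$ are special. When we project from $p$, these generators and the other $q$ points of $\Gamma$ become a hyperoval in $\PG(2,q)$. A point outside the hyperoval lies on $(q+2)/2 \ge 3$ secants, one of which avoids the images of both generators, so the corresponding line through $p$ is not special. Nor is a line joining two points of $\Gamma$. Thus the special lines of $\Gamma$ are exactly the generators of $\mathcal{Q}$, and the same holds for $\Gamma_i$.

A projectivity taking $\Gamma$ to $\Gamma_i$ therefore preserves $\mathcal{Q}$, and so lies in $\PGL(2,q) \wr S_2$. It follows that $\pi G = \sigma^{\pm i} G$. If a prime $\ell$ divides $f$ but not $k$, then this coset contains $\sigma^j$ for some multiple $j$ of $\ell$. That element fixes at least $2^\ell + 1 > 3$ points, which is impossible.
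\end{proof}

For the affine line we have the same sufficient condition, but only a partial converse. Part (ii) below rests on the observation of Segre and Bartocci \cite{SB71} that a polynomial describing a hyperoval has no terms of odd degree. Part (iii) adapts the sum of squares argument, going back to P\'olya, which is used in \cite{CG12} for the dihedral groups.

\begin{proposition} \label{prop:agl}
Let $G$ be a $2$-transitive subgroup of $\AGamL(1,q)$, with field index $k$.
\begin{itemize}
\item[(i)] If every prime dividing $f$ divides $k$, then $G$ is $2$-extremal.
\item[(ii)] If $k=1$, then $G$ is not $2$-extremal.
\item[(iii)] If $\AGL(1,q) \le G$, $f$ is even and $k$ is odd, then $G$ is not $2$-extremal.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), each element of $\sigma G$ has the form $x \mapsto ax^{2^i} + b$ with $i$ coprime to $f$. The difference $y$ of two distinct fixed points satisfies $ay^{2^i-1} = 1$. This equation has only one solution, so $\sigma$ is a witness.

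Before proving the other parts, we make an observation. Suppose that $\AGL(1,q) \le G$ and that $\pi$ is a witness. Let $x \in \mathbb{F}_q$ and let $\lambda$ be a power of $2^k$. Then
\begin{equation} \label{eq:slopes}
    y \mapsto \frac{(x+y)\pi + x\pi}{y^\lambda} \quad \mbox{is a permutation of } \mathbb{F}_q^*.
\end{equation}
Indeed, if it took the value $c$ twice, then the element $y \mapsto c(y+x)^\lambda + x\pi$ of $G$ would agree with $\pi$ in three points.

For (ii), we first show that $G = \AGamL(1,q)$. The group $G$ contains the translations. Let $C$ be the group of scalars in $G_0$, and suppose that a prime $\ell$ divides $|\mathbb{F}_q^* : C|$. Then $C$ acts trivially on the quotient $\mathbb{Z}_\ell$ of $\mathbb{F}_q^*$, and a generator of $G_0/C$ acts on it as $u \mapsto 2u+b$ for some $b$. This map has a fixed point, contrary to the transitivity of $G_0$. Hence $C = \mathbb{F}_q^*$, as required.

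Now write a witness as a polynomial $x\pi = \sum_{i=0}^{q-1} c_i x^i$, and take $\lambda = 2^j$ with $0 \le j < f$. By (\ref{eq:slopes}), the values of the quotient sum to zero. Their sum is also the coefficient of $y^\lambda$ in $(x+y)\pi$. Therefore
$$
    \sum_{i \ge \lambda} \binom{i}{\lambda} c_i x^{i-\lambda} = 0 \quad \mbox{for all } x \in \mathbb{F}_q.
$$
By Lucas' theorem, $c_i = 0$ whenever the binary expansion of $i$ contains $2^j$. This holds for all $j$, so $\pi$ is constant, which is absurd.

For (iii), we may assume that the witness $\pi$ fixes $0$. Let $N = q-1$ and $\lambda = 2^k$. Taking logarithms, $\pi$ gives a permutation $v$ of $\mathbb{Z}_N$ such that $v(u)-u$ and $v(u) - \lambda u$ are also permutations, by (\ref{eq:slopes}). Let $S = \sum_{u=0}^{N-1} u^2$ and $T = \sum_{u=0}^{N-1} u\,v(u)$. Summing the squares of the values of these two permutations, we find that $2T \equiv S$ and $2\lambda T \equiv \lambda^2 S$ modulo $N$. Hence $N$ divides $(\lambda-1)S$. However, $3$ divides $N$ and does not divide $\lambda - 1$, while $S = N(N-1)(2N-1)/6$ contains fewer factors of $3$ than $N$ does. This is a contradiction.
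\end{proof}

\section{The groups attaining the bound} \label{sec:classification}

\subsection{The classification}

We can now assemble our results.

\begin{theorem} \label{th:main}
Let $G$ be a $t$-transitive group of degree $n$, where $2 \le t \le n-2$. Then $\crad(G) = n-t$ in each of the following cases, where $k$ denotes the field index.
\begin{itemize}
\item[(a)] $t = n-2$ and $G = A_n$.
\item[(b)] $t=2$, $n = q+1$ with $q$ odd, and $\PSL(2,q) \le G \le \PSigL(2,q)$.
\item[(c)] $t=2$, $n = 2^f$, $G \le \AGamL(1,2^f)$, and every prime dividing $f$ divides $k$.
\item[(d)] $t=3$, $n = 2^f+1$, $\PGL(2,2^f) \le G \le \PGamL(2,2^f)$, and every prime dividing $f$ divides $k$.
\end{itemize}
In all other cases $\crad(G) \le n-t-1$, except possibly when $t=2$ and $G \le \AGamL(1,2^f)$ with $f$ divisible by two distinct primes.
\end{theorem}

\begin{proof}
An odd permutation fixes at most $n-2$ points, which gives (a). Cases (b), (c) and (d) are given by Proposition~\ref{prop:psl}, Proposition~\ref{prop:agl}(i) and Theorem~\ref{th:pgl}. Conversely, let $G$ be $t$-extremal.

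\textbf{Case 1:} $t=2$. By the classification of the finite $2$-transitive groups \cite[Sections 7.3 and 7.4]{Cam99}, \cite[Appendix 1]{Lie87}, one of the following holds: $G$ lies between $\PSL(2,q)$ and $\PGamL(2,q)$ in the natural action, with $q$ odd; or $G \le \AGamL(1,2^f)$; or $G$ contains one of the $2$-transitive groups listed in Section~\ref{sec:list}. None of the listed groups is $2$-extremal, so the third possibility is excluded by Proposition~\ref{prop:orbits}(iii). The first leads to (b), by Proposition~\ref{prop:psl}. In the second, $k>1$ by Proposition~\ref{prop:agl}(ii), and this gives (c) if $f$ is a prime power. Note that $n$ is even in all cases, including the excepted one.

\textbf{Case 2:} $t=3$. By Proposition~\ref{prop:orbits} and Case 1, $n$ is odd and $G$ is not $4$-transitive. The $3$-transitive groups of odd degree $n \ge 5$ are $A_n$, $S_n$, $M_{11}$, $M_{23}$, and the groups between $\PGL(2,2^f)$ and $\PGamL(2,2^f)$. Those of the first four types are $4$-transitive, apart from $A_5 = \PGL(2,4)$. Theorem~\ref{th:pgl} now gives (d).

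\textbf{Case 3:} $t \ge 4$. The stabiliser of $t-2$ points is $2$-extremal, so $n-t$ is even, and $G$ is not $(t+1)$-transitive. For the groups $M_{11}$, $M_{12}$, $M_{23}$ and $M_{24}$, the second condition forces $n-t$ to be $7$ or $19$, contrary to the first. The only other $4$-transitive groups are $S_n$ and $A_n$, and we obtain (a).
\end{proof}

\paragraph{Remark} We have not been able to decide whether the condition in (c) is necessary for every $f$. For sharply $2$-transitive $G$, the graph of a witness, together with two points at infinity, is a hyperoval in the corresponding nearfield plane. The remaining problem thus includes an existence question for hyperovals in these planes. By Proposition~\ref{prop:agl}, the smallest undecided groups have degree $64$ and field index $2$.

\subsection{List of $2$-transitive groups with covering radius at most $n-3$} \label{sec:list}

The table contains the groups needed in Case 1 above. Where Proposition~\ref{prop:orbits}(ii) is used, the third column gives the size of an orbit of the stabiliser of two points; in each such row it exceeds $(n-2)/2$. The last column points to the reason why the group is not $2$-extremal. The rows with Notes 1 to 3 need only elementary arguments of the kind found in \cite{CW05}.

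\[\begin{array}{|l|c|c|c|}
\hline
\hbox{Group} & n & \hbox{Orbit} & \hbox{Note} \\\hline
A_n,\ n \ge 5 & n & n-2 & 1 \\
M_{11}, M_{12}, M_{22}, M_{23}, M_{24} & 11,12,22,23,24 & n-2 & 1 \\
\PSL(2,q),\ q \ge 4 \hbox{ even} & q+1 & n-2 & 1 \\
\PSL(d,q),\ d \ge 3 & (q^d-1)/(q-1) & n-q-1 & 1 \\
A_7 & 15 & 12 & 1 \\
\Sp(2d,2),\ d \ge 3 & 2^{2d-1}-2^{d-1} & 2^{2d-2} & 1 \\
\Sp(2d,2),\ d \ge 3 & 2^{2d-1}+2^{d-1} & n-2-2^{2d-2} & 1 \\
\mathrm{HS} & 176 & 90 & 1 \\
\mathrm{Co}_3 & 276 & 162 & 1 \\
q^d{:}\SL(d,q),\ d \ge 3,\ q \hbox{ even} & q^d & n-q & 1 \\
2^4{:}A_6 & 16 & 8 & 1 \\
2^4{:}A_7 & 16 & 14 & 1 \\\hline
\hbox{Affine, of odd degree} & p^d & & 2 \\
\PSL(2,11) & 11 & & 2 \\\hline
\mathrm{Sz}(q),\ q \ge 8 & q^2+1 & & 3 \\
\PSU(3,q),\ q \ge 4 \hbox{ even} & q^3+1 & & 3 \\\hline
\PSU(3,q),\ q \hbox{ odd} & q^3+1 & & 4 \\
R(q),\ q \ge 3 & q^3+1 & & 5 \\\hline
q^2{:}\SL(2,q),\ q \hbox{ even} & q^2 & & 6 \\
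q^{2a}{:}\Sp(2a,q),\ q \hbox{ even} & q^{2a} & & 6 \\
q^6{:}G_2(q)',\ q \hbox{ even} & q^6 & & 6 \\\hline
\end{array}\]

\paragraph{Notes}
\begin{itemize}
\item[1] Large orbit; Proposition~\ref{prop:orbits}(ii)
\item[2] Regular subgroup of odd order; Corollary~\ref{cor:odd}
\item[3] Odd degree, two-point stabiliser of odd order; Corollary~\ref{cor:odd}
\item[4] Unitary group in odd characteristic; Theorem~\ref{th:unitary}
\item[5] Ree group; Theorem~\ref{th:ree}
\item[6] Divisibility condition; Theorem~\ref{th:affine}
\end{itemize}

\end{document}
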